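\documentclass{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\DeclareMathOperator{\GNP}{GNP}
\DeclareMathOperator{\NP}{NP}
\DeclareMathOperator{\sgn}{sgn}

\title[Vertices for arbitrary sets of exponents]{Vertices of generic Newton polygons for arbitrary sets of exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the generic Newton polygon of the exponential sums attached to polynomials with exponents in a given set $D$. For each prime $p$ and almost all sets $D$, we determine the whole polygon and a Hasse polynomial for each vertex. For every $D$ we determine the first vertex, and all the slopes below an explicit bound. We also show that the combinatorial formula which holds for almost all $D$ is false for some $D$, in every characteristic.
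\end{abstract}

\subjclass[2020]{11T23, 11G20, 14H25}
\keywords{Character sums, Newton polygons, Hasse polynomials, Artin-Schreier curves}

\maketitle

\section{Introduction}

The curves $y^p-y=f(x)$, with $f$ a polynomial, have $p$-rank zero. They are one of the few sources of jacobians lying deep in the Newton stratification, and one reaches deeper strata by prescribing the monomials that may occur in $f$. Three questions arise about such a family:
\begin{itemize}
\item where does the first segment of its generic Newton polygon end?
\item what are the other vertices, and which members of the family attain them?
\item can the answers be read off from the exponents by a combinatorial rule?
\end{itemize}

\medskip

We fix some notation. Let $D$ be a finite set of positive integers whose largest element $d\geq2$ is prime to $p$. Let $f=\sum_{e\in D}\alpha_ex^e$ be a polynomial of degree $d$ over $\F_q$, $q=p^m$. The $L$-function $L(f;T)$ of the additive character sums of $f$ on the affine line is a polynomial of degree $d-1$. Its $q$-adic Newton polygon $\NP_q(f)$, dilated by $p-1$, is the Newton polygon of the curve. By Grothendieck's specialization theorem there is a lowest such polygon $\GNP(D,p)$, attained on a dense open set of coefficients. A \emph{Hasse polynomial} for one of its vertices is a polynomial in indeterminates $a=(a_e)_{e\in D}$ that is nonzero at $\alpha=(\alpha_e)$ exactly when $\NP_q(f)$ has this vertex. The slopes are symmetric under $s\mapsto1-s$, so it is enough to find those below $\frac12$.

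Our starting point is the main theorem of Blache \cite[Theorem 4.1]{first}. It involves the $p$-density $\delta$ of $D$, which is the first slope of $\GNP(D,p)$, and a finite set $\Sigma$ with $N$ elements, the union of the supports of the minimal solutions of certain modular equations. The theorem says that the first vertex is $(N,N\delta)$ exactly when a certain polynomial is nonzero and
\begin{center}
(H)\qquad $\Sigma$ is a disjoint union of supports of minimal irreducible solutions.
\end{center}
It does not locate the first vertex in the other cases, and does not treat the later ones.

\medskip

Let $w(n)$ be the least number of elements of $D$, repetitions allowed, with sum $n$. Thus $w(0)=0$, and $w(n)=\infty$ if there is no such sum. Let $\Pi(D,p)$ be the lower convex hull of the points
$$\Big(\#F,\ \frac1{p-1}\sum_{i\in F}w(pi-\sigma(i))\Big),$$
where $F$ is a finite set of positive integers and $\sigma$ is a permutation of $F$. We prove the following.
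\begin{itemize}
\item[i/] Fix $p$. Among the sets $D$ of integers prime to $p$ with maximum $d$, the proportion for which $\GNP(D,p)$ and $\Pi(D,p)$ have the same slopes below $\frac12$ tends to $1$ as $d\to\infty$. This gives \emph{the whole generic polygon, with explicit Hasse polynomials, for almost all $D$} (Theorem \ref{almost}).
\item[ii/] For \emph{every} $D$, the two polygons have the same slopes below the bound $1/((p-1)\log_p(8d/\log d))$ (Theorem \ref{small}).
\item[iii/] For \emph{every} $D$, the first vertex is $(r,r\delta)$, where $r$ is the rank of an explicit matrix, and there is a formula for its Hasse polynomial (Theorem \ref{firstv}).
\item[iv/] Hypothesis (H) fails for a positive proportion of sets (Corollary \ref{failH}). Moreover ``almost all'' cannot be replaced by ``all'' in i/: for every $p$, the ratio $r/N$ can be arbitrarily small even when (H) holds (Theorem \ref{counter}).
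\end{itemize}
For the exceptional sets in i/, we do not determine the polygon beyond what ii/, iii/ and the criterion of Theorem \ref{allv} give.

\medskip

Let us compare this with earlier work. The first slope is found in \cite{dens}, which builds on \cite{msck}. For $D=\{1,\dots,d\}$, the whole polygon is computed for large $p$ by Zhu \cite{zhu} and for $p\geq3d$ by Blache and F\'erard \cite{bf}. For the same set in small characteristic, the first slope and the first vertex are computed in \cite{sz,odd,two}. Zhu \cite{zhuA} studies sets with two elements for large $p$. Moore and Zhu \cite{mz2} define the analogue of $\Pi(D,p)$ for the full family of Laurent polynomials with given pole orders, and show that it is the generic polygon for large $p$. For arbitrary $D$ and $p$, the closest result is Blache's congruence along the first slope \cite{cong}. The description of $r$ as a rank follows quickly from that congruence; what iii/ adds is the Hasse polynomial when the matrix is singular.

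\medskip

We work with Dwork's matrix, as in \cite{first}. The polygon $\Pi(D,p)$ records its tropical eigenvalues, and we use the dual variables of the assignment problem as Akian, Bapat and Gaubert \cite{abg} do for linear maps. In our semilinear setting these variables prescribe the Frobenius twists in the Hasse polynomials. The main work is to show that these polynomials are nonzero. For small slopes, no two of their terms coincide. For the other slopes we look at the terms of least degree, an idea used for large $p$ in \cite{zhu,bf}, and find a minor of a Toeplitz matrix. We then show that such a minor survives when a random set of diagonals is erased, by a random version of the greedy construction of acyclic matchings in \cite{afkl}.

\medskip

Section 2 recalls the trace formula, and Section 3 contains the combinatorial tools. In Section 4 we give the criterion for each vertex, and the first vertex. Section 5 contains the nonvanishing results and the counterexamples.

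\section{Cohomology}

We only need Dwork's trace formula, for which we refer to \cite{as}. Let $v$ be the $p$-adic valuation with $v(p)=p-1$. Write $E(X)=\sum\epsilon_uX^u\in\Z_p[[X]]$ for the Artin-Hasse exponential, so that $\epsilon_u=1/u!$ for $u<p$. Let $\gamma$ be the root of $\sum X^{p^i}/p^i$ with $v(\gamma)=1$ that corresponds to the additive character. Denote by $\widehat\alpha_e$ the Teichm\"uller lifts, and by $\tau$ the Frobenius automorphism fixing $\gamma$. Then
$$\prod_{e\in D}E(\gamma\widehat\alpha_eX^e)=\sum_nf_nX^n,\qquad f_n=\sum_{s\geq w(n)}\gamma^sg_{n,s}(\widehat\alpha),$$
where $g_{n,s}(a)$ is the sum of the products $\prod_e\epsilon_{u_e}a_e^{u_e}$ over the nonnegative integers $(u_e)$ with $\sum eu_e=n$ and $\sum u_e=s$. Empty sums are zero.

Set $A=(f_{pi-j})_{i,j\geq1}$ and $C(T)=\det(I-TA^{\tau^{m-1}}\cdots A^\tau A)$. This is an entire series, and the trace formula reads
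$$L(f;T)=\frac{C(T)}{(1-qT)\,C(qT)}.$$
Hence $L(f;T)$ and $C(T)$ have the same $q$-adic slopes below $1$.

The series $C(T^m)$ is the Fredholm determinant of the block cyclic matrix with block $A^{\tau^t}$ in position $(t,t-1)$, $t\in\Z/m\Z$. Therefore
\begin{equation}\label{expand}
C(T^m)=\sum_{(\FF,\varsigma)}(-T)^{\#\FF}\sgn(\varsigma)\prod_{\varsigma(i,t)=(j,t-1)}f_{pi-j}^{\tau^t}.
\end{equation}
Here $\FF$ runs over the finite subsets of $\N_+\times\Z/m\Z$, and $\varsigma$ over the permutations of $\FF$ that lower the second coordinate by one.

For a convex polygon $P$ starting at the origin, put
$$P^*(\lambda)=\min_{(x,y)\in P}\big((p-1)y-\lambda x\big).$$
The slopes of $P$ below $\lambda_1/(p-1)$, with their multiplicities, determine and are determined by the values $P^*(\lambda)$ for irrational $\lambda<\lambda_1$.

\section{Some combinatorial results and tools}

\subsection{Packings}

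\begin{definition}
A {\rm weight function} is a map $c:\N_+^2\to\Z\cup\{\infty\}$ such that $(pi-j)/d\leq c(i,j)\leq w(pi-j)$. A {\rm packing} is a finite set $F\subset\N_+$, possibly empty, with a permutation $\sigma$ of $F$. Its {\rm arcs} are the pairs $(i,\sigma(i))$, its {\rm length} is $\#F$, and its {\rm weight} is $\omega=\sum_{i\in F}c(i,\sigma(i))$. Given $\lambda>0$, its {\rm cost} is $\omega-\lambda\#F$. We denote the least cost by $\mu_c(\lambda)$, and call the packings of that cost {\rm optimal}.
\end{definition}

The cost is at least $\sum_{i\in F}((p-1)i/d-\lambda)$. So optimal packings exist, and there are finitely many. If $\lambda$ is irrational, they all have the same length and the same weight. Unless we say otherwise, we take $c(i,j)=w(pi-j)$; then $\mu_c(\lambda)=\Pi(D,p)^*(\lambda)$.

Let $V$ be the union of the sets underlying the optimal packings.

\begin{lemma}\label{dual}
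For any $c$ and $\lambda$, there are $\xi_i,\xi'_i\in\Z+\lambda\Z$, $i\in V$, such that
\begin{itemize}
\item[i/] $\xi_i-\xi'_j=c(i,j)-\lambda$ whenever $(i,j)$ is an arc of an optimal packing;
\item[ii/] $\xi_i=\xi'_i$ whenever some optimal packing omits $i$.
\end{itemize}
\end{lemma}

\begin{proof}
Consider the assignment problem on $V$ with costs $c(i,j)-\lambda$ off the diagonal, and $\min(0,c(i,i)-\lambda)$ on it. Its value is $\mu_c(\lambda)$. By Egerv\'ary's duality theorem \cite[Chapter 17]{sch}, there are $\xi_i,\xi'_j$ in the group generated by the finite costs such that
$$\xi_i-\xi'_j\leq c(i,j)-\lambda,\qquad\xi_i-\xi'_i\leq0,\qquad\sum_V(\xi_i-\xi'_i)=\mu_c(\lambda).$$
Sum these inequalities over the arcs and the omitted points of an optimal packing. The result is an equality, so each of them is one.
\end{proof}

Assume $\lambda$ irrational. Define integers $h_i,h'_i$ by $\xi_i\equiv-h_i\lambda$ and $\xi'_i\equiv-h'_i\lambda$ modulo $\Z$. After adding a constant to all $\xi_i,\xi_i'$, we may assume $h_i\geq0$. The lemma gives
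\begin{equation}\label{heights}
h'_j=h_i-1\ \text{ in case i/},\qquad h'_i=h_i\ \text{ in case ii/}.
\end{equation}

\begin{definition}
For irrational $\lambda$, and any such choice of the $h_i$, we set
$$\HH_{c,\lambda}=\sum_{(F,\sigma)\ \mathrm{optimal}}\sgn(\sigma)\prod_{i\in F}\big(g_{pi-\sigma(i),\,c(i,\sigma(i))}\big)^{p^{h_i}}\in\F_p[a].$$
We write $\HH_\lambda$ when $c(i,j)=w(pi-j)$.
\end{definition}

\subsection{Cycles and $p$-density}\label{dict}

We translate the invariants of \cite{first} into this language. Let $s_p$ denote the sum of the digits in base $p$. A solution of length $n$ is a family $0\leq u_e<p^n$ such that $\sum eu_e$ is a positive multiple of $p^n-1$. The number $(p-1)\delta$ is the minimum of $\frac1n\sum s_p(u_e)$ over all solutions, and the solutions attaining it are called minimal. The minimum is unchanged if one drops the bound $u_e<p^n$ \cite[Lemma 3.2]{first}.

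Take a closed walk $i_0,\dots,i_n=i_0$ in $\N_+$, with expressions $pi_t-i_{t+1}=\sum eu_e^{(t)}$, and set $u_e=\sum_tp^{n-1-t}u_e^{(t)}$. Then $\sum eu_e=(p^n-1)i_0$ and $\sum s_p(u_e)\leq\sum u_e^{(t)}$, strictly if some $u_e^{(t)}\geq p$. Conversely, the digits of a solution give such a walk, which is its support. The solution is called irreducible when the walk is a cycle.

It follows that $(p-1)\delta$ is the least ratio of weight to length of a cycle. We call the cycles attaining it, and their arcs, \emph{critical}. They are the supports of the minimal irreducible solutions, and $\Sigma$ is their union. On a critical arc, every shortest expression of $pi-j$ has all its coefficients $u_e$ less than $p$.

Let $\rho$ be the largest number of points covered by disjoint critical cycles. The first vertex of $\Pi(D,p)$ is $(\rho,\rho\delta)$, and (H) says that $\rho=N$. Multiplication by $p$ modulo $d$ on $\{1,\dots,d-1\}$ shows that $\delta\leq\frac12$.

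\subsection{Packings of small weight}

\begin{lemma}\label{light}
Let $B\geq d$, $\ell>0$ and $J=2Bp^{-\ell}$. Consider a packing of weight $\omega$ and of length at least $\ell\omega$.
\begin{itemize}
\item[i/] If $p^\ell\geq8$, then $\omega\leq4J$.
\item[ii/] If $J\leq\frac14\log B$, then each arc of positive weight has weight one, and has the form $(p^{k-1}j,j')$ with
\begin{equation}\label{shape}
j,j'\leq J\exp(J)\leq\frac{B}{J\exp(J+1)}<p^k.
\end{equation}
An arc of this form is determined by the integer $p^kj-j'$.
\end{itemize}
\end{lemma}

\begin{proof}
The arcs of weight zero are the $(i,pi)$. Removing the $s\leq\omega$ other arcs cuts the packing into chains $j_t,pj_t,\dots,p^{k_t-1}j_t$, $1\leq t\leq s$, where the $j_t$ are distinct. Put $z_t=(p^{k_t}-1)j_t/B$. Since $B\sum z_t=\sum_F(pi-\sigma(i))$, we have $\sum z_t\leq\omega$. Also $p^{k_t}\leq2(p^{k_t}-1)=p^\ell Jz_t/j_t$, whence
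$$(\omega-s)\,\ell\log p\leq\sum_t(k_t-\ell)\log p\leq\sum_t\log z_t+\sum_t\log(J/j_t).$$
Now $\sum(z_t-1)\leq\omega-s$, and $\sum_{1\leq j\leq J}\log(J/j)\leq J$. With $\log^+=\max(\log,0)$, we get
$$(\ell\log p-1)(\omega-s)+\sum_t(z_t-1-\log z_t)+\sum_t\log^+(j_t/J)\leq J.$$
The terms in the two sums are nonnegative.

If $p^\ell\geq8$, we deduce $(\omega-s)+\#\{t:j_t>3J\}\leq J$. At most $3J$ other indices remain, and this proves i/.

If $J\leq\frac14\log B$, then $J^2\exp(2J+1)\leq B$, which is the middle inequality in (\ref{shape}). It implies $\ell\log p-1=\log(2B/J)-1>J$, so $\omega=s$. We also get $\log(j_t/J)\leq J$ and $-1-\log z_t+\log(j_t/J)\leq J$. As $p^{k_t}>Bz_t/j_t$, these give the two other inequalities in (\ref{shape}). Finally, if two such arcs give the same integer, their endpoints $j'$ are congruent modulo a power of $p$ larger than both. So the arcs are equal.
\end{proof}

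\subsection{Toeplitz minors with random support}

\begin{lemma}\label{toeplitz}
Fix $0<\theta<1$. Let $x_1<\dots<x_n$ and $y_1>\dots>y_n$ be integers, and $e_{ij}=x_i-y_j$. Let $E_1,E_2$ be random sets of integers such that all the events $e\in E_1$, $e\in E_2$ are independent. Assume that each set contains $e_{ij}$ with probability at least $n^{-1/4}$, and with probability at least $\theta$ when $i\geq n/4$. Let $a_e$ be an indeterminate for $e\in E_1\cup E_2$, and zero otherwise. Then the probability that $\det(a_{e_{ij}})$ is zero in $\F_p[a]$ is $O_\theta(\exp(-n^{1/5}))$.
\end{lemma}

\begin{proof}
We may assume $n$ large. Note that $e_{ij}$ increases strictly with $i$ and with $j$. We match rows with columns by scanning the integers in increasing order. When $e$ is scanned, we say that row $i$ and column $j$ \emph{meet} if both are still free and $e_{ij}=e$. The pairs that meet at $e$ are disjoint. If $e\in E_1$ we match all of them; otherwise each of these meetings \emph{fails}. Call $s$ a \emph{left cut} if rows $1,\dots,s$ get matched with columns $1,\dots,s$. In a separate process we scan in decreasing order and use $E_2$. Call $s$ a \emph{right cut} if this process matches rows $s+1,\dots,n$ with columns $s+1,\dots,n$.

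\smallskip

\emph{Step 1. If some $s$ is both a left and a right cut, the determinant is nonzero.} The two partial matchings form a permutation. We show that any permutation with the same multiset of differences $e_{ij}$ equals it. Such a permutation contains $s$ pairs with the same differences as the left matching. Their sum is $\sum_{i\leq s}(x_i-y_i)$, which forces these pairs to occupy the first $s$ rows and columns. Suppose that they agree with the left matching for all differences less than $e$. Then those with difference $e$ are pairs that meet at $e\in E_1$, so they belong to the left matching. By counting, the agreement extends to $e$, and by induction to all differences. The same argument applies on the right. So the monomial of our permutation has coefficient $\pm1$.

\smallskip

\emph{Step 2. The first process stays near the diagonal.} Suppose that row $i$ is still free after $e_{ij}$ is scanned. Each column $j'\leq j$ either met row $i$, or was matched before $e_{ij'}$ was scanned, hence to a row $i'<i$. So row $i$ has failed at least $j-i+1$ times by then. The same holds with rows and columns exchanged. We obtain:
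\begin{itemize}
\item[(a)] a row $i\leq s$ that fails at most $s-i$ times is matched to a column $\leq s$;
\item[(b)] as long as no row or column has failed $b$ times, each meeting has $|i-j|<b$.
\end{itemize}
Take $b=\lceil\sqrt n\,\rceil$, and say that the process \emph{strays} when some row or column fails for the $b$-th time. Each meeting of a given row or column tests a new integer. So the process strays with probability at most $2n(1-n^{-1/4})^b\leq2n\exp(-n^{1/4})$.

\smallskip

\emph{Step 3. Cuts are frequent.} Let $S$ be the set of multiples of $3b$ in $[n/3,2n/3]$. For $s\in S$, let $\mathcal B_s$ be the following event: either the process has strayed by the time $e_{s-3b,s-3b}$ has been scanned, or all the rows in $(s-b,s]$ get matched to columns $\leq s$. It depends only on the scan up to $e_{ss}$. If $\mathcal B_s$ holds and the process never strays, then $s$ is a left cut by (a).

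Choose $R=R(\theta)$ with $\sum_{t>R}(1-\theta)^t\leq\frac12$, and set $\eta=\theta^R/2$. We claim that $\mathcal B_s$ has probability at least $\eta$, conditionally on any outcome of the scan up to $e_{s-3b,s-3b}$. We may assume that the process has not yet strayed. All meetings so far have $\min(i,j)\leq s-3b$, so by (b) the rows in $(s-b,s]$ have had none. Their indices exceed $n/4$. Modify the rest of the process by declaring $e\in E_1$ whenever a row in $(s-R,s]$ has a meeting at $e$. This affects at most $R$ integers, so each outcome has true probability at least $\theta^R$ times its modified probability. In the modified process these $R$ rows never fail, and a row $i\in(s-b,s-R]$ fails more than $s-i$ times with probability at most $(1-\theta)^{s-i+1}$. By (a), $\mathcal B_s$ has modified probability at least $\frac12$. This proves the claim.

Thus the indicators of the $\mathcal B_s$, $s\in S$, stochastically dominate independent Bernoulli variables of parameter $\eta$. Steps 2 and 3 apply symmetrically to the second process, with the rows in $(s,s+b]$, and the two processes are independent. So the probability that there is no common cut is at most $4n\exp(-n^{1/4})+(1-\eta^2)^{\#S}$. As $\#S\geq\sqrt n/10$, the lemma follows.
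\end{proof}

\section{The vertices of the generic Newton polygon}

\begin{proposition}\label{crit}
Let $c$ be a weight function, and let $\lambda\in(0,p-1)$ be irrational. For every $f$ we have $\NP_q(f)^*(\lambda)\geq\mu_c(\lambda)$, with equality if and only if $\HH_{c,\lambda}(\alpha)\neq0$.
\end{proposition}

\begin{proof}
Let $n$ and $\omega$ be the length and the weight of the optimal packings. Define the cost of a term $(\FF,\varsigma)$ of (\ref{expand}) as the sum of $c(i,j)-\lambda$ over its factors. The coefficient of this term has valuation at least its cost plus $\lambda\#\FF$.

Take two copies of a finite set containing $V$ and the first projection of $\FF$. Draw an edge from $i$ to $j$ for each relation $\varsigma(i,t)=(j,t-1)$, and an idle edge from $i$ to $i$ for each $(i,t)\notin\FF$. This bipartite multigraph is $m$-regular. By K\H{o}nig's theorem it splits into $m$ perfect matchings. Deleting the idle edges, we get $m$ packings whose costs add up to the cost of the term. So this cost is at least $m\mu_c(\lambda)$.

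Consider a term of cost $m\mu_c(\lambda)$. The $m$ packings are then optimal. Hence $\FF\subset V\times\Z/m\Z$, and (\ref{heights}) applies to every edge. Extend $\varsigma$ by the identity to $V\times\Z/m\Z$, and define two permutations of this set by
$$\iota(i,t)=(i,t-h_i),\qquad\iota'(j,t)=(j,t-h'_j).$$
By (\ref{heights}), $\iota'\varsigma\iota^{-1}$ preserves the second coordinate. So it is a family $(\sigma_b)_{b\in\Z/m\Z}$ of permutations of $V$, and $\sigma_b$ is the identity outside $F_b=\{i:(i,b+h_i)\in\FF\}$. The packings $(F_b,\sigma_b)$ have total cost $m\mu_c(\lambda)$, so each is optimal. Conversely, by (\ref{heights}) again, each family of $m$ optimal packings comes from exactly one such term. Moreover $\sgn(\varsigma)=\sgn(\iota\iota')\prod\sgn(\sigma_b)$.

Write $C(T)=\sum C_kT^k$. We have shown that $v(C_k)\geq m(\mu_c(\lambda)+\lambda k)$ for all $k$. The inequality is strict for $k\neq n$, because its right side is then irrational. Summing the terms of least cost, we find that $\gamma^{-m\omega}C_n$ reduces to
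$$\pm\prod_{b=0}^{m-1}\HH_{c,\lambda}(\alpha)^{p^b}.$$
Since $v(q)=m(p-1)$, this proves the assertion for the polygon of $C$. As $\lambda<p-1$, it also holds for $\NP_q(f)$.
\end{proof}

Taking $c(i,j)=w(pi-j)$, we obtain a criterion for each vertex, with no hypothesis on $D$.

\begin{theorem}\label{allv}
Let $P$ be the right endpoint of a side of $\Pi(D,p)$ of slope less than $1$. Choose an irrational $\lambda<p-1$ such that the line of slope $\lambda/(p-1)$ through $P$ supports $\Pi(D,p)$.
\begin{itemize}
\item[i/] Every $\NP_q(f)$ lies on or above this line.
\item[ii/] The point $P$ is a vertex of $\GNP(D,p)$ if and only if $\HH_\lambda\neq0$. In that case $\HH_\lambda$ is a Hasse polynomial for $P$.
\end{itemize}
\end{theorem}

For the first vertex we can also treat the case $\HH_\lambda=0$. Let $M$ be the matrix over $\F_p[a]$, indexed by $\Sigma$, whose $(i,j)$ entry is $g_{pi-j,\,w(pi-j)}$ if $(i,j)$ is critical, and zero otherwise. An exponent $(p^t)$ will mean that all entries are raised to the power $p^t$. Set
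$$M_k=M^{(p^{k-1})}\cdots M^{(p)}M.$$
Let $r$ be the rank of $M_N$ over $\F_p(a)$, and let $G_k$ be the greatest common divisor of the $r\times r$ minors of $M_k$. The next lemma is a form of the congruence in \cite{cong}; we include a short proof.

\begin{lemma}\label{rank}
No slope of $\NP_q(f)$ is less than $\delta$, and the multiplicity of $\delta$ is the rank of $M_N(\alpha)$.
\end{lemma}

\begin{proof}
Take $\lambda=(p-1)\delta$. The optimal packings are the disjoint unions of critical cycles, including the empty one, so $\xi=\xi'$ in Lemma \ref{dual}. As in the previous proof, each term of (\ref{expand}) has cost $\geq0$, and a term of cost zero uses only critical arcs. Conversely, if a term uses only critical arcs, its cost $\sum(\xi_i-\xi_j)$ is zero. So $C(\gamma^{-m\lambda}T)$ is integral and reduces to $\det(I-TM_m(\alpha))$. The degree of this polynomial is the rank of $M_m(\alpha)^N=M_{mN}(\alpha)$.

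Over a perfect field, $M_k$ is the matrix of the $k$-th iterate of the semilinear map $z\mapsto z^{(p)}M$ on row vectors. The images of these iterates decrease, and they are constant for $k\geq N$. So $M_{mN}(\alpha)$ and $M_N(\alpha)$ have the same rank.
\end{proof}

\begin{theorem}\label{firstv}
For all $D$ and $p$, we have the following.
\begin{itemize}
\item[i/] The first vertex of $\GNP(D,p)$ is $(r,r\delta)$, and $1\leq r\leq\rho\leq N$.
\item[ii/] The quotient $G_{N+1}/G_N^{\,p}$ is a polynomial, and it is a Hasse polynomial for this vertex.
\end{itemize}
\end{theorem}

\begin{proof}
An entry of $M_k$ is a sum over walks along critical arcs, with a shortest expression chosen for each arc. These expressions have coefficients less than $p$, so they are the digits of the exponents of the resulting monomial. Together with the starting point they determine the walk. Thus there is no cancellation, and $M_k\neq0$ for all $k$. So $r\geq1$, and Lemma \ref{rank} gives the vertex. Theorem \ref{allv} i/ gives $r\leq\rho$.

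For $k\geq N$ the row space of $M_k$ over $\F_p(a)$ does not depend on $k$. So $\bigwedge^rM_k=x_ky$, where $y$ is a fixed row of polynomials without common factor, and $x_k$ is a column of polynomials with greatest common divisor $G_k$. From $M_{k+1}=M_k^{(p)}M$ we get
$$y^{(p)}\,{\textstyle\bigwedge^r}M=Hy,\qquad x_{k+1}=Hx_k^{(p)}$$
for some $H\in\F_p(a)$. The first relation shows that $H$ is a polynomial. The second shows that $H=G_{N+1}/G_N^{\,p}$ up to a constant.

If $H(\alpha)=0$, then $x_{N+1}(\alpha)=0$. So $M_{N+1}(\alpha)$, and hence $M_N(\alpha)$, has rank less than $r$. Suppose $H(\alpha)\neq0$, and let $o$ be the least order of vanishing at $\alpha$ of an entry of $y$. The first relation gives $po\leq o$, so $y(\alpha)\neq0$. Iterating that relation, we see that $y^{(p^N)}\bigwedge^rM_N=H^{1+p+\dots+p^{N-1}}y$ is nonzero at $\alpha$. So $M_N(\alpha)$ has rank $r$. We conclude by Lemma \ref{rank}.
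\end{proof}

\begin{remark}
The case of \cite[Theorem 4.1]{first} is $r=N$, and then $G_{N+1}/G_N^{\,p}=\det M$. This is the polynomial $\HH^1_{D,p}$ of that paper with each $a_e^{u_e}$ replaced by $a_e^{s_p(u_e)}$. The two take the same values over $\F_p$; over larger fields one must use $\det M$.
\end{remark}

\section{Applications}

Throughout this section we set $\ell_0=\log_p(8d/\log d)$. Note that $(p-1)\ell_0>2$.

\subsection{Small slopes, for every set of exponents}

\begin{theorem}\label{small}
For all $D$ and $p$, the polygons $\GNP(D,p)$ and $\Pi(D,p)$ have the same slopes below $1/((p-1)\ell_0)$, with the same multiplicities. In particular, if $\delta$ is below this bound, the first vertex is $(\rho,\rho\delta)$.
\end{theorem}

\begin{proof}
Let $\lambda<1/\ell_0$ be positive and irrational. An optimal packing has cost $\leq0$, so Lemma \ref{light} ii/ applies to it with $B=d$ and $\ell=\ell_0$. Its term in $\HH_\lambda$ is the monomial $\pm\prod a_{pi-j}^{p^{h_i}}$, the product being over its arcs $(i,j)$ of positive weight. By the lemma, the variables that occur determine these arcs. They determine the packing, since all other arcs have the form $(i,pi)$. So distinct optimal packings give distinct monomials, and $\HH_\lambda\neq0$. Now apply Proposition \ref{crit}.
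\end{proof}

Many of the sets covered by this theorem do not satisfy (H).

\begin{corollary}\label{failH}
Fix $p$. For large $B$, define $Q=p^k$ by $(2p+1)Q\leq B<(2p+1)pQ$. Among the subsets $D$ of $\{1\leq e\leq B,\ p\nmid e\}$, a proportion bounded below independently of $B$ has $N=3k$ and $\rho=2k$. For these sets {\rm (H)} fails, and the first vertex is $(2k,\frac2{p-1})$, with Hasse polynomial
$$a_{Q-p-1}^{\,Q}\,a_{(p+1)Q-1}+a_{Q-2p-1}^{\,Q}\,a_{(2p+1)Q-1}.$$
\end{corollary}

\begin{proof}
Apply Lemma \ref{light} with $\ell=k$, so that $2(2p+1)\leq J<2p(2p+1)$. The integers $p^{k'}j-j'\leq B$, with $(k',j,j')$ as in (\ref{shape}), form a set $\mathcal E$ of size $O_p(1)$. It contains the four exponents in the statement. Consider the sets $D$ that meet $\mathcal E$ in exactly these four exponents; their proportion is at least $2^{-\#\mathcal E}$.

By the lemma, the only cycles with ratio of weight to length at most $1/k$ are then
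$$(1,p,\dots,p^{k-1},j,pj,\dots,p^{k-1}j),\qquad j\in\{p+1,2p+1\}.$$
Both have weight $2$. This gives $\delta$, $N$ and $\rho$, and Theorem \ref{small} applies for large $B$. Each cycle omits the second half of the other. So by (\ref{heights}), $h_i$ drops by one at each step from $p^{k-1}$ to $p^{k-1}j$. Hence $\pm\HH_\lambda$ is a power of the stated polynomial.
\end{proof}

\subsection{Reduction to a Toeplitz minor}

In this subsection $\lambda\in(0,\frac{p-1}2)$ is irrational, and we use the weight function
$$c(i,j)=\Big\lceil\frac{pi-j}d\Big\rceil.$$
For $1\leq i<d$ write $pi=d\kappa(i)+\beta(i)$ with $1\leq\beta(i)<d$. Then $\beta$ is a permutation and $0\leq\kappa(i)<p$. For $1\leq j<d$, the weight $c(i,j)$ is $\kappa(i)$ if $j\geq\beta(i)$, and $\kappa(i)+1$ otherwise. For $F\subset\{1,\dots,d-1\}$ put
$$\phi(F)=\sum_{i\in F}(\kappa(i)-\lambda)+\#(\beta(F)\setminus F).$$
The last term counts the arcs $(i,\beta(i))$ leaving $F$. So $\phi(F\cup F')+\phi(F\cap F')\leq\phi(F)+\phi(F')$, and the sets minimizing $\phi$ are stable under union. They all have the same cardinality, as $\lambda$ is irrational. Hence $\phi$ has a \emph{unique} minimizer $F_\lambda$. We set
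$$X_\lambda=\beta(F_\lambda)\setminus F_\lambda,\qquad Y_\lambda=F_\lambda\setminus\beta(F_\lambda).$$
These two sets have the same size, and depend only on $p$, $d$ and $\lambda$.

\begin{proposition}\label{reduce}
We have $\mu_c(\lambda)=\phi(F_\lambda)$, and $x>y$ for all $x\in X_\lambda$, $y\in Y_\lambda$. Put $a_e=0$ for $e\notin D$. If $\det(a_{x-y})_{x\in X_\lambda,\,y\in Y_\lambda}\neq0$, then $\GNP(D,p)^*(\lambda)=\mu_c(\lambda)$.
\end{proposition}

\begin{proof}
If $i\geq d$, then $c(i',i)+c(i,j)\geq c(i',j)+p-1$ and $c(i,i)\geq p-1$. So deleting $i$ from its cycle lowers the cost, and optimal packings lie in $\{1,\dots,d-1\}$. Call a packing \emph{reduced} if $\sigma(i)=\beta(i)$ whenever $i$ and $\beta(i)$ are in $F$. Every $F\subset\{1,\dots,d-1\}$ carries reduced packings, and their cost is at most $\phi(F)$. Thus $\mu_c(\lambda)\leq\phi(F_\lambda)$.

For an optimal packing, let $\nu$ be the sum of the $p^{h_i}$ over the $i\in F$ with $\sigma(i)\neq\beta(i)$. Choose an optimal packing with $\nu$ least. We claim that $\sigma(i)\leq\beta(i)$ for all $i\in F$. Suppose on the contrary that $j=\sigma(i)>\beta(i)$.

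If $\beta(i)\in F$, write $\beta(i)=\sigma(i')$ and exchange the images of $i$ and $i'$. The cost does not increase, since $c(i,\beta(i))=c(i,j)$ and $c(i',j)\leq c(i',\beta(i))$. The index $i'$ was already counted in $\nu$, and $i$ no longer is. This contradicts the choice of the packing.

If $\beta(i)\notin F$, replace the point $j$ by the smaller point $\beta(i)$ in its cycle. The cost does not increase, because $c(i,\beta(i))=c(i,j)$ and because $c(z,\sigma(j))$ and $c(z,z)$ are nondecreasing in $z$. So the new packing is optimal. Each of $j$ and $\beta(i)$ is omitted by an optimal packing. By (\ref{heights}) we get first $h_j=h_i-1$, so that $j\neq i$, and then $h_{\beta(i)}=h_i-1$. Thus $\nu$ changes by at most $-p^{h_i}+p^{h_i-1}<0$, again a contradiction.

By the claim, the cost of our packing is
$$\mu_c(\lambda)=\sum_{i\in F}(\kappa(i)-\lambda)+\#\{i\in F:\sigma(i)\neq\beta(i)\}\geq\phi(F)\geq\phi(F_\lambda).$$
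So equality holds throughout, $F=F_\lambda$, and the packing is reduced.

The reduced packings on $F_\lambda$ correspond to the bijections $\sigma\beta^{-1}:X_\lambda\to Y_\lambda$. None can cost less than $\phi(F_\lambda)$, so $x>y$ for all $x\in X_\lambda$ and $y\in Y_\lambda$. They are all optimal and have the same $\nu$. Hence they are exactly the optimal packings with $\nu$ least. Each $i\in\beta^{-1}(X_\lambda)$ is sent to a given $y\in Y_\lambda$ by one of them, so by (\ref{heights}) these $i$ have a common value $h_i=h$.

Now grade $\F_p[a]$ by the total degree in the $a_e$ with $e<d$, and consider $g_{pi-j,\,c(i,j)}$. For $j=\beta(i)$ it equals $a_d^{\kappa(i)}/\kappa(i)!$. For $j\neq\beta(i)$ it has no term of degree zero. For $j<\beta(i)$ its part of degree one is $a_{\beta(i)-j}\,a_d^{\kappa(i)}/\kappa(i)!$. So an optimal packing contributes to $\HH_{c,\lambda}$ only in degrees $\geq\nu$. The part of $\HH_{c,\lambda}$ of degree $\min\nu$ is therefore the product of a nonzero constant, a power of $a_d$, and
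$$\det(a_{x-y})^{p^h}.$$
(An empty determinant is $1$.) If this is nonzero, Proposition \ref{crit} gives the result.
\end{proof}

To apply Lemma \ref{toeplitz}, we need these minors to be large, and few in number.

\begin{lemma}\label{size}
Let $k=\lceil1/\lambda\rceil$.
\begin{itemize}
\item[i/] We have $\#Y_\lambda\geq\frac12\lfloor d/p^{k+2}\rfloor$.
\item[ii/] If $\lambda<1$, then $p\nmid x-y$ for all $x\in X_\lambda$, $y\in Y_\lambda$.
\item[iii/] When $\lambda$ varies with $k$ fixed, there are $O_p(1+d/p^k)$ distinct sets $F_\lambda$.
\end{itemize}
\end{lemma}

\begin{proof}
i/ We first show that $F_\lambda$ contains every positive $j\leq d/p^k$. The points $j,pj,\dots,p^{k-1}j$ have $\kappa=0$. If none is in $F_\lambda$, adding them changes $\phi$ by at most $1-k\lambda<0$. If the first one in $F_\lambda$ is $p^tj$ with $t\geq1$, adding the earlier ones changes $\phi$ by at most $-t\lambda<0$. So $j\in F_\lambda$.

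Next let $j\in F_\lambda$ with $j\equiv d\bmod p^2$. Put $j'=d-(d-j)/p$ and $j''=d-(d-j)/p^2$. Then $\beta(j'')=j'$, $\beta(j')=j$ and $\kappa(j')=\kappa(j'')=p-1$. If both $j'$ and $j''$ were in $F_\lambda$, removing them would change $\phi$ by at most $1-2(p-1-\lambda)<0$. So $j$ or $j'$ is in $Y_\lambda$. There are at least $\lfloor d/p^{k+2}\rfloor$ such $j$, and each element of $Y_\lambda$ is obtained at most twice.

ii/ Let $x=\beta(i)\in X_\lambda$. Removing $i$ changes $\phi$ by at most $\lambda-\kappa(i)$. So $\kappa(i)=0$ and $x=pi$. If some $y\in Y_\lambda$ were divisible by $p$, adding $y/p=\beta^{-1}(y)$ would change $\phi$ by at most $-\lambda$.

iii/ Let $\omega_\lambda$ be the weight of a reduced packing on $F_\lambda$. If $\omega_\lambda=\omega_{\lambda'}$, minimality for $\lambda$ and for $\lambda'$ gives $\#F_\lambda=\#F_{\lambda'}$, and then $F_\lambda=F_{\lambda'}$ by uniqueness. So it suffices to bound the nonnegative integer $\omega_\lambda$. The arcs of a reduced packing have $pi-j\geq0$, so $c$ agrees on them with the function $w$ of the set $\{1,\dots,d\}$. Its cost is $\leq0$, so its length is at least $(k-1)\omega_\lambda$. If $p^{k-1}\geq8$, Lemma \ref{light} i/ gives $\omega_\lambda\leq8d/p^{k-1}$. Otherwise the trivial bound $\omega_\lambda\leq pd$ is enough.
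\end{proof}

\subsection{The whole polygon, for almost all sets of exponents}

We come to the main result. The case $\theta=\frac12$ is the one stated in the introduction.

\begin{theorem}\label{almost}
Fix a prime $p$ and $0<\theta<1$. For $d$ prime to $p$, let $D$ consist of $d$ and of integers $e<d$ prime to $p$, each chosen independently with probability $\theta$. With probability tending to $1$ as $d\to\infty$, the following hold.
\begin{itemize}
\item[i/] The slopes of $\GNP(D,p)$ below $\frac12$ are those of $\Pi(D,p)$, with the same multiplicities. The slopes above $\frac12$ are their images under $s\mapsto1-s$, and the remaining ones among the $d-1$ slopes equal $\frac12$.
\item[ii/] For every irrational $\lambda\in(0,\frac{p-1}2)$, the polynomial $\HH_\lambda$ is nonzero. It is a Hasse polynomial for the vertex of $\GNP(D,p)$ with supporting slope $\lambda/(p-1)$, and for the symmetric vertex.
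\end{itemize}
\end{theorem}

\begin{proof}
By Proposition \ref{crit}, we must show that $\GNP(D,p)^*(\lambda)=\Pi(D,p)^*(\lambda)$ for all these $\lambda$. For $\lambda<1/\ell_0$ this always holds, by Theorem \ref{small}. Assume $\lambda\geq1/\ell_0$. Set $k=\lceil1/\lambda\rceil$ and $d_k=d/p^k$, so that $d_k\geq(\log d)/8p$.

Let $D^+$ be the set of the integers $p^ue\leq d$ with $e\in D$, $u\geq0$. Replacing a term $\alpha^px^{pe}$ by $\alpha x^e$ does not change the character sums, so $\GNP(D^+,p)=\GNP(D,p)$. With $c$ as in the previous subsection, we get
$$\mu_c(\lambda)\leq\Pi(D,p)^*(\lambda)\leq\GNP(D,p)^*(\lambda)=\GNP(D^+,p)^*(\lambda).$$
Let $\Delta_\lambda$ be the determinant of Proposition \ref{reduce} for the set $D^+$. If $\Delta_\lambda\neq0$, the two ends are equal, as required.

We bound the probability that $\Delta_\lambda=0$. Let $n=\#Y_\lambda$. By Lemma \ref{size} i/, we have $n\geq d_k/4p^2$ for large $d$. For $e$ in the difference set $X_\lambda-Y_\lambda$, let $t(e)\geq1$ be the number of elements $p^ue$, $u\geq0$, of that set. Form $E_1$ and $E_2$ by putting $e$ in each with probability $\theta/(4t(e)^2)$, all choices being independent. Differences with the same prime-to-$p$ part have distinct values of $t$. So a given integer is the prime-to-$p$ part of an element of $E_1\cup E_2$ with probability at most $2\sum_t\theta/4t^2<\theta$, and these events are independent. We can therefore realize $E_1$, $E_2$ and $D$ on one probability space, with $E_1\cup E_2\subset D^+$.

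We check the hypotheses of Lemma \ref{toeplitz}. If $\lambda<1$, then $t(e)=1$ by Lemma \ref{size} ii/. If $\lambda>1$, then $n\geq d/4p^3$, and $t(e)\leq1+\log_p(d/e)=O_p(\log n)$. Moreover $e_{ij}\geq i$, since all differences are positive, so $t(e_{ij})=O_p(1)$ for $i\geq n/4$. In both cases the lemma applies for large $d$, with a constant depending only on $p$ and $\theta$ in place of $\theta$. So $\Delta_\lambda=0$ has probability $O_{p,\theta}(\exp(-n^{1/5}))$.

The determinant $\Delta_\lambda$ depends on $\lambda$ only through $F_\lambda$. By Lemma \ref{size} iii/, the probability that some $\Delta_\lambda$ vanishes is at most a constant times
$$\sum_{k:\ d_k\geq(\log d)/8p}d_k\exp\big(-(d_k/4p^2)^{1/5}\big).$$
The $d_k$ in this sum form a geometric progression of ratio $p$ whose least term tends to infinity. So the sum tends to zero.
\end{proof}

\subsection{Counterexamples in every characteristic}

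It is natural to hope that $\HH_\lambda$ is never zero, so that Theorem \ref{almost} would hold for all $D$. This already fails at the first vertex, even under (H). Our exponents all have the same digit sum, and attain the bound of Moreno and Moreno \cite{mm}. The link between this bound and the absence of carries is also used in \cite[Section 5]{first} and \cite{mz1}.

A \emph{tile} is a finite subset $S$ of $\Z$. We attach to it the exponent
$$e(S)=(p-1)\sum_{z\in S}p^{\max S-z},$$
which is prime to $p$. Given a tiling of $\Z$ by translates of finitely many tiles, and $t\in\Z$, call $z\leq t$ a \emph{hole at time $t$} if the tile covering $z$ has maximum $>t$. Put
$$i_t=1+(p-1)\sum_{z\ \text{hole at time}\ t}p^{t-z}.$$
Then $pi_{t-1}-i_t$ equals $e(S)$ if the tiling contains a translate of $S$ with maximum $t$, and it is zero if no tile has maximum $t$.

\begin{lemma}\label{tiles}
Let $D$ consist of the exponents of finitely many tiles with $K$ elements each, and assume that their translates can tile $\Z$ periodically. Then $(p-1)\delta=1/K$, and the critical arcs are the arcs $(i_{t-1},i_t)$ of the periodic tilings.
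\end{lemma}

\begin{proof}
Take a periodic walk $(i_t)$ with expressions $pi_{t-1}-i_t=\sum eu_e^{(t)}$, that is
$$p(i_{t-1}-1)+(p-1)=(i_t-1)+\sum eu_e^{(t)}.$$
Taking digit sums gives $s_p(i_{t-1}-1)+p-1\leq s_p(i_t-1)+K(p-1)\sum_eu_e^{(t)}$. So the mean weight is at least $1/K$, with equality if and only if no carry occurs in any of the right hand sides.

Assume that there is no carry, and fix $z\in\Z$. For $t\geq z$, follow the digit of index $t-z$ of $i_t-1$. It starts from the digit $p-1$ on the left side at $t=z$. At each time $t$ it loses $p-1$ for each exponent used whose tile, translated to have maximum $t$, contains $z$. It is zero for large $t$, as the walk is bounded. So $z$ is covered exactly once, and the walk is that of a periodic tiling. Conversely, the walk of a periodic tiling has mean weight $1/K$.
\end{proof}

Let $K\geq1000$. We identify $Z=\{K-205,\dots,K-201\}$ with $\Z/4\Z\sqcup\{*\}$. The \emph{frame} is the following union of four intervals of integers:
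$$\Phi=[0,100)\cup[200,K-205)\cup[K-200,K)\cup[K+100,K+200).$$
Note that $\Phi\sqcup Z$ is a system of representatives modulo $K$. For $Z_0,Z_1,Z_2\subset Z$, write $[Z_0,Z_1,Z_2]=\Phi\cup Z_0\cup(Z_1-K)\cup(Z_2-2K)$. We use eight tiles, each with $K$ elements:
$$S_u=[\,\Z/4\Z,\{u\},\emptyset\,],\qquad R_u=[\,\{u,*\},\{*\},\{u,u+1\}\,],\qquad u\in\Z/4\Z.$$

\begin{lemma}\label{rigid}
Up to translation, the periodic tilings by these tiles are obtained by placing one tile at each multiple of $K$, periodically and according to the following rule. The tiles $R$ and $S$ alternate, and $R_u$ is followed either by $S_{u+1},R_{u+2}$ or by $S_{u-1},R_{u+1}$.
\end{lemma}

\begin{proof}
Suppose that a tile is placed at $0$, and consider the gap $[K,K+100)$ of its frame. The tiles meeting the gap are disjoint and lie in an interval of length less than $5K$. So there are at most four of them, and they have at most twenty points outside their frames. Hence an interval of another frame meets the gap. It avoids $K-1$ and $K+100$, so it lies in the gap, and must equal it. That frame is thus placed at $K$ or at $-100$. In the second case the two frames overlap. So there is a tile at $K$. By periodicity there is one at each multiple of $K$, and by density there is no other.

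Let $[Z_0(t),Z_1(t),Z_2(t)]$ be the tile at $tK$. We have a tiling if and only if $Z=Z_0(t)\sqcup Z_1(t+1)\sqcup Z_2(t+2)$ for all $t$. The point $*$ forces $R$ and $S$ to alternate. The condition then holds when the tile at $tK$ is an $S$. For three consecutive tiles $R_u,S_{u'},R_{u''}$, it says that $\{u\}$, $\{u'\}$ and $\{u'',u''+1\}$ partition $\Z/4\Z$. This is the rule.
\end{proof}

\begin{theorem}\label{counter}
Let $p$ be any prime.
\begin{itemize}
\item[i/] For each $K\geq1000$ there is a set $D$ of eight integers prime to $p$, with $d<p^{2K+405}$ and $\delta=\frac1{(p-1)K}$, such that {\rm (H)} holds, $N=\rho=8K$, and $r\leq6K$.
\item[ii/] For each $k\geq1$ there is a set $D$ of eight integers prime to $p$ such that {\rm (H)} holds and $r\leq(3/4)^kN$.
\end{itemize}
In these cases $\GNP(D,p)$ and $\Pi(D,p)$ have different first vertices.
\end{theorem}

\begin{proof}
Let $D$ consist of the exponents of the eight tiles. We read the critical arcs from Lemmas \ref{tiles} and \ref{rigid}. Consider a tile placed at $0$, and the holes at time $K+199$. Besides the gap $[K,K+100)$, they are
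\begin{itemize}
\item $Z\setminus\{u,*\}$, if the tile is $R_u$;
\item $\{*\}\cup(\{u,u+1\}-K)$, if the tile is an $S$ and is followed by $R_u$.
\end{itemize}
Call $x_u$ and $y_u$ the corresponding values of $i_t$. These eight integers are distinct and congruent to $1$ modulo $p$. So $\Sigma$ consists of the $8K$ distinct integers $p^tx_u$, $p^ty_u$, $0\leq t<K$. Apart from the arcs $(i,pi)$ inside these eight chains, the critical arcs are
$$(p^{K-1}y_u,x_u),\qquad(p^{K-1}x_u,y_{u+2}),\qquad(p^{K-1}x_u,y_{u+1}).$$
They have weight one, and their exponents are $e(R_u)$, $e(S_{u+1})$ and $e(S_{u-1})$. Discarding the arcs of the third kind leaves a permutation of $\Sigma$, so (H) holds.

The set $\Sigma$ splits into $2K$ layers $\{p^tx_u\}_u$ and $\{p^ty_u\}_u$, of four points each, through which the arcs move cyclically. Put $b_u=a_{e(S_u)}$. In the block of $M$ from $\{p^{K-1}x_u\}$ to $\{y_u\}$, row $u$ has $b_{u+1}$ in column $u+2$, and $b_{u-1}$ in column $u+1$. Exactly two permutations contribute to its determinant. Both give $b_0b_1b_2b_3$, and they differ by a cycle of length four. So this block is singular. Any product of $2K$ Frobenius twists of $M$ is block diagonal, and each of its $2K$ blocks has a singular factor. Such a product has rank at most $6K$, which proves i/.

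For ii/, replace each tile $S$ by $\{kz:z\in S\}$. A tiling now consists of $k$ independent tilings, one for each class modulo $k$. Sorting the holes by classes identifies the new set of critical points with $\Sigma^k$. The critical arcs go from $(z_1,\dots,z_k)$ to $(z',z_1,\dots,z_{k-1})$, where $(z_k,z')$ is critical, and they carry the entry $M_{z_k,z'}$ with the variables renamed. So (H) still holds. For the new matrix, the twisted product of length $2Kk$ is a Kronecker product of $k$ matrices, each a product of $2K$ twists of $M$. Its rank is at most $(6K)^k$, while $N=(8K)^k$.
\end{proof}

\begin{remark}
In i/ we have $\delta=(2+o(1))/((p-1)\ell_0)$ as $K\to\infty$. So the bound of Theorem \ref{small} has the right order of magnitude: it cannot be multiplied by any constant greater than $2$.
\end{remark}

\end{document}
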